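# A DIRECT PROOF OF THE EXEL–RENAULT ISOMORPHISM THEOREM

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification:* 46L55. *Date:* December 2026.

> Exel and Renault showed that, for a suitable semigroup of local homeomorphisms of a compact space, the crossed product by the associated interaction group is the C\*-algebra of a transformation groupoid. We give a short algebraic proof. A single formula transfers the axioms of the interaction group to the groupoid algebra, and a second formula inverts the resulting homomorphism. No faithfulness theorem is invoked, and the group need not be amenable.

## 1. Introduction

An *interaction group* [**4**: 3.1] on a unital C\*-algebra $A$ is a family $\{V_g\}_{g\in G}$ of positive unital linear maps on $A$, indexed by a group, such that $V_1=\mathrm{id}$,
$$V_gV_hV_{h^{-1}}=V_{gh}V_{h^{-1}},\qquad V_{g^{-1}}V_gV_h=V_{g^{-1}}V_{gh},$$
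and $V_g(ab)=V_g(a)V_g(b)$ whenever $a$ or $b$ lies in $V_{g^{-1}}(A)$.

Exel and Renault [**5**] attach an interaction group $V$ on $C(X)$, and an étale groupoid $\mathcal G$, to a semigroup $P\subseteq G$ of local homeomorphisms of $X$ equipped with a coherent cocycle. Their main theorem [**5**: 6.6] states that, if the cocycle never vanishes and $G$ is amenable, a canonical map
$$\pi\times\sigma: C(X)\rtimes_VG\longrightarrow C^*(\mathcal G)$$
is an isomorphism. The purpose of this note is to prove that theorem by elementary means.

In the original proof the construction of $\sigma$ rests on a long computation with square roots of the cocycle [**5**: 5.2]. Injectivity rests on the grading and the faithfulness theorem of [**4**: 7.2, 10.6], together with the theory of amenable Fell bundles [**3**].

A second route is now available. Sehnem identifies such crossed products with covariance algebras of product systems [**10**: 4.18], and shows that these are Cuntz–Pimsner algebras for proper faithful systems over Ore monoids. Albandik and Meyer [**2**] give a groupoid model for the latter. This route already dispenses with amenability, so we claim no novelty for that improvement, but it passes through the structure theory of product systems.

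Our argument needs none of these results. With $S_n$ denoting the isometries of [**5**: 4.2], it has two steps. First we observe that $\sigma_{n^{-1}m}=S_n^*S_m$ satisfies
$$\sigma_g\,a\,S_r=V_g(a)\,S_{gr},\qquad\text{whenever } r,\,gr\in P .$$
An element of $C^*(\mathcal G)$ is determined by its products with the $aS_r$ for any one $r$. Hence every property required of $\sigma$ can be read off from the corresponding property of $V$. Second, we write down the inverse of $\pi\times\sigma$ on $C_c(\mathcal G)$. It is a \*-homomorphism, so it extends to $C^*(\mathcal G)$.

Several ingredients are borrowed. The partition of unity relation (4.2.iv) comes from [**6**] and [**5**: 6.3], and it is used for cancellation in [**5**: 6.4]; see also [**2**: §2]. The directed family of subspaces in Section 6 is an algebraic version of the inductive systems of [**2**] and [**7**]. For ample groupoids a comparison at the algebraic level is made in [**8**]. The displayed formula is akin to the representation built from an invariant state in [**4**: 11.4] and to Abadie's dilation [**1**]. What we add is the use of that formula, and of the explicit inverse, in place of the computations and structure theorems mentioned above.

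Sections 2 and 3 construct the objects in the statement, with proofs, so that only definitions are taken from [**4**] and [**5**]. The proof of the theorem occupies Sections 4 to 6.

## 2. Semigroup actions

We work throughout under the assumptions of [**5**: 4.1].

**2.1. Standing Hypotheses.**

(i) $G$ is a discrete group and $P\ni 1$ is a subsemigroup with $G=P^{-1}P=PP^{-1}$.

(ii) $X$ is a compact Hausdorff space and $\theta_n$, for $n\in P$, are surjective local homeomorphisms of $X$ with $\theta_1=\mathrm{id}$ and $\theta_{nm}=\theta_m\theta_n$.

(iii) $\omega:P\times X\to(0,\infty)$ is continuous in the second variable and is a *normalized cocycle*:
$$\sum_{\theta_n(x)=y}\omega(n,x)=1,\qquad \omega(nm,x)=\omega(n,x)\,\omega(m,\theta_n(x)).$$

(iv) $\omega$ is *coherent*: writing $C^n_x=\theta_n^{-1}(\theta_n(x))$, the quantity
$$\omega(m,x)\sum_{y\in C^m_x\cap C^n_z}\omega(n,y)$$
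is symmetric in $n$ and $m$, for all $x,z\in X$.

Condition (i) gives common denominators:
$$\text{for every finite } H\subseteq G \text{ there are } r,r'\in P \text{ with } Hr\subseteq P \text{ and } r'H\subseteq P. \tag{2.2}$$
Indeed, if $r$ works for $H$ and $gr=pq^{-1}$ with $p,q\in P$, then $rq$ works for $H\cup\{g\}$. The argument for $r'$ is symmetric. Note also that (i) makes $nP\cap mP$ and $Pn\cap Pm$ nonempty for all $n,m\in P$.

Put $A=C(X)$ and define operators on $A$ by
$$\alpha_n(a)=a\circ\theta_n,\qquad L_n(a)(y)=\sum_{\theta_n(x)=y}\omega(n,x)a(x),\qquad E_n=\alpha_nL_n .$$
From (ii) and (iii) we get
$$\alpha_{nm}=\alpha_n\alpha_m,\qquad L_{nm}=L_mL_n,\qquad L_n(a\,\alpha_n(b))=L_n(a)\,b,\qquad L_n\alpha_n=\mathrm{id}.$$
The quantity in (iv) is the coefficient of $a(x)$ in $E_nE_m(a)(z)$. Thus coherence says that $E_nE_m=E_mE_n$.

The next result is [**5**: 2.8], where it is deduced from [**4**: 13.3].

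**2.3. Proposition.** *The formula $V_{n^{-1}m}=L_n\alpha_m$, for $n,m\in P$, defines an interaction group on $A$.*

*Proof.* For $k\in P$ we have $L_{kn}\alpha_{km}=L_nL_k\alpha_k\alpha_m=L_n\alpha_m$. If $n^{-1}m=p^{-1}q$, choose $k,l\in P$ with $kn=lp$. Then $km=lq$, so $V$ is well defined. Each $V_g$ is positive and unital, and $V_1=\mathrm{id}$.

Given $g,h\in G$, use (2.2) to write $g=n^{-1}m$ and $h=m^{-1}q$ with the same $m$. Since the $E$'s commute, $E_m\alpha_m=\alpha_m$ and $L_mE_m=L_m$, we have
$$V_gV_hV_{h^{-1}}=L_nE_mE_q\alpha_m=L_nE_q\alpha_m=V_{gh}V_{h^{-1}},$$
$$V_{g^{-1}}V_gV_h=L_mE_nE_m\alpha_q=L_mE_n\alpha_q=V_{g^{-1}}V_{gh}.$$
Finally let $b=V_{g^{-1}}(c)$. Then $\alpha_m(b)=E_m\alpha_n(c)$ is fixed by $E_n$, that is, $\alpha_m(b)=\alpha_n(V_g(b))$. Hence
$$V_g(ab)=L_n\big(\alpha_m(a)\,\alpha_n(V_g(b))\big)=V_g(a)V_g(b).\qquad\square$$

We now recall the crossed product [**4**: 4.1, 5.1, 6.1, 6.2]. A *\*-partial representation* of $G$ in a unital C\*-algebra is a map $v$ with
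$$v_1=1,\qquad v_g^*=v_{g^{-1}},\qquad v_gv_hv_{h^{-1}}=v_{gh}v_{h^{-1}}.$$
The identity $v_{g^{-1}}v_gv_h=v_{g^{-1}}v_{gh}$ follows by taking adjoints. A *covariant representation* is a pair $(\pi,v)$, where $\pi$ is a unital \*-homomorphism from $A$ to the same algebra and
$$v_g\pi(a)v_{g^{-1}}=\pi(V_g(a))\,v_gv_{g^{-1}}.$$
The Toeplitz algebra $\mathcal T$ is generated by a universal covariant representation. We denote its partial representation by $\hat s$, and we omit the canonical map from $A$ from the notation.

For a word $w=(g_1,\dots,g_l)$ in $G$, let $\mu(w)=\{1,g_1,g_1g_2,\dots,g_1\cdots g_l\}$. Let $\mathcal K_w$ be the closed span of the sets $A\hat s_{h_1}A\cdots A\hat s_{h_j}A$, over all words with $h_1\cdots h_j=1$ and $\mu(h_1,\dots,h_j)\subseteq\mu(w)$. A *$w$-redundancy* is an element $k\in\mathcal K_w$ such that
$$k\,A\,\hat s_{g_1}\cdots\hat s_{g_l}\,A=\{0\}.$$
The *crossed product* $B=A\rtimes_VG$ is the quotient of $\mathcal T$ by the closed ideal generated by all redundancies. We write $s_g$ for the image of $\hat s_g$ in $B$.

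All we shall need to know about the spaces $\mathcal K_w$ is that $\mathcal K_{(g)}$ contains $1$ and $A\hat s_g\hat s_g^*A$.

## 3. The transformation groupoid

For $n,m\in P$ let
$$\Sigma(n,m)=\{(x,nm^{-1},y): x,y\in X,\ \theta_n(x)=\theta_m(y)\}.$$
Let $\mathcal G$ be the union of these sets, with the operations $(x,g,y)(y,h,z)=(x,gh,z)$ and $(x,g,y)^{-1}=(y,g^{-1},x)$. One has
$$\Sigma(n,m)\subseteq\Sigma(np,mp),\qquad \Sigma(n,m)\Sigma(m,k)\subseteq\Sigma(n,k),\qquad \Sigma(n,m)^{-1}=\Sigma(m,n). \tag{3.1}$$

Given pairs $(n,m)$ and $(k,l)$, we may choose $p,q\in P$ with $mp=kq$. So (3.1) shows that $\mathcal G$ is a groupoid. We may instead arrange that $mp=lq$, and if $nm^{-1}=kl^{-1}$ this forces $np=kq$. Thus the pairs $(n,m)$ with a given quotient $nm^{-1}=g$ are *directed* by right multiplication. We write $\mathcal G_g$ for the union of the corresponding sets $\Sigma(n,m)$.

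Topologize $\Sigma(n,m)$ as a closed subset of $X\times X$. On $\Sigma(np,mp)$ the points $\theta_n(x)$ and $\theta_m(y)$ have the same image under the locally injective map $\theta_p$. The set $\Sigma(n,m)$ where they coincide is therefore open in $\Sigma(np,mp)$. Hence there is a unique topology on $\mathcal G$ making every $\Sigma(n,m)$ a compact open subspace. It is Hausdorff, and it is the topology of [**5**: 3.2]. The operations are continuous by (3.1). The range map has local inverses $x\mapsto(x,nm^{-1},\tau(\theta_n(x)))$, where $\tau$ is a local inverse of $\theta_m$, so $\mathcal G$ is étale.

Let $D_{n,m}=C(\Sigma(n,m))$, viewed inside the convolution algebra $C_c(\mathcal G)$. We identify $A$ with $D_{1,1}$ and call this inclusion $\pi$. By (3.1),
$$D_{n,m}D_{m,k}\subseteq D_{n,k},\qquad D_{n,m}^*=D_{m,n}, \tag{3.2}$$
and by compactness,
$$C_c(\mathcal G)=\bigoplus_{g\in G}C_c(\mathcal G_g),\qquad C_c(\mathcal G_g)=\bigcup_{nm^{-1}=g}D_{n,m}. \tag{3.3}$$

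As usual, $C^*(\mathcal G)$ is the enveloping C\*-algebra of $C_c(\mathcal G)$, and it contains $C_c(\mathcal G)$ as a dense subalgebra. In particular, every \*-homomorphism $\psi$ from $C_c(\mathcal G)$ to a C\*-algebra extends to $C^*(\mathcal G)$.

**3.4. Remark.** The definition in [**9**] admits only those $\psi$ that are bounded by the $I$-norm. This is no restriction, by the usual Schur test. Use a partition of unity to write $f=\sum f_i$, with each $f_i$ compactly supported in an open bisection and $\sum|f_i|=|f|$. Factor $f_i=a_ik_i$, where $k_i=f_i/|f_i|^{1/2}$ (zero where $f_i=0$), and $a_i\in A$ is $|f_i|^{1/2}$ transported by the range map. Then $\sum a_ia_i^*$ and $\sum k_i^*k_i$ lie in $A$, and they are the sums of $|f|$ over range fibers and source fibers respectively. Since $\psi$ is contractive on $A$,
$$\|\psi(f)\|^2\le\Big\|\sum a_ia_i^*\Big\|\,\Big\|\sum k_i^*k_i\Big\|\le\|f\|_I^2 .$$

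## 4. Two semigroups of isometries

For each $n\in P$, choose a finite partition of unity $\{\phi_i\}$ on $X$ such that $\theta_n$ is injective on the support of each $\phi_i$. Let $U_n$ be the family of functions $(\phi_i/\omega(n,\cdot))^{1/2}$. Whenever $\theta_n(x)=\theta_n(y)$ we have
$$\sum_{u\in U_n}u(x)u(y)\,\omega(n,x)^{1/2}\omega(n,y)^{1/2}=\delta_{x,y}. \tag{4.1}$$
Multiplying by $\omega(n,x)^{-1/2}\omega(n,y)^{1/2}a(y)$ and summing over $y\in C^n_x$ gives
$$\sum_{u\in U_n}u\,E_n(ua)=a,\qquad a\in A. \tag{4.1$'$}$$

**4.2. Definition.** Suppose given a unital \*-homomorphism from $A$ to a C\*-algebra. A family $\{t_n\}_{n\in P}$ in that algebra is a *full semigroup of isometries* if, for all $n,m\in P$ and $a\in A$,

(i) $t_1=1$ and $t_nt_m=t_{nm}$,

(ii) $t_na=\alpha_n(a)t_n$,

(iii) $t_n^*at_n=L_n(a)$,

(iv) $\sum_{u\in U_n}u\,t_nt_n^*\,u=1$.

Each of the two algebras to be compared contains such a family.

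**4.3. Proposition.** *Define $S_n\in D_{n,1}$ by $S_n(x,n,\theta_n(x))=\omega(n,x)^{1/2}$. Then $\{S_n\}_{n\in P}$ is a full semigroup of isometries in $C^*(\mathcal G)$.*

*Proof.* Normalization gives $S_1=1$, and the rest of (i) is the cocycle identity. Both sides of (ii) lie in $D_{n,1}$ and take the value $a(\theta_n(x))\,\omega(n,x)^{1/2}$ at $(x,n,\theta_n(x))$. By (3.2), $S_n^*aS_n$ lies in $A$, and its value at $y$ is $\sum_{\theta_n(x)=y}\omega(n,x)a(x)$. This proves (iii). Finally, $S_nS_n^*$ lies in $D_{n,n}$ and takes the value $\omega(n,x)^{1/2}\omega(n,y)^{1/2}$ at $(x,1,y)\in\Sigma(n,n)$. So (iv) is (4.1). $\square$

**4.4. Proposition.** *The family $\{s_n\}_{n\in P}$ is a full semigroup of isometries in $B$, and $s_{n^{-1}m}=s_n^*s_m$ for all $n,m\in P$.*

*Proof.* We compute in $\mathcal T$. Put $e=\hat s_n^*\hat s_n$, so that $\hat s_ne=\hat s_n$. Covariance at $n^{-1}$ reads
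$$\hat s_n^*a\hat s_n=L_n(a)e.$$
In particular $ae=\hat s_n^*\alpha_n(a)\hat s_n$. This is self-adjoint when $a$ is, so $e$ commutes with $A$. Covariance at $n$ now gives
$$\hat s_na=\hat s_nae=\alpha_n(a)\hat s_n,\qquad\text{and hence}\qquad \hat s_n\hat s_n^*a\hat s_n=\hat s_nL_n(a)e=E_n(a)\hat s_n .$$
Therefore, for every $a\in A$, using (4.1′) in the second equation,
$$(1-e)\,a\,\hat s_{n^{-1}}=a(1-e)\hat s_n^*=0,$$
$$\Big(1-\sum_{u\in U_n}u\hat s_n\hat s_n^*u\Big)a\,\hat s_n=\Big(a-\sum_{u\in U_n}uE_n(ua)\Big)\hat s_n=0 .$$
The leftmost factors are thus redundancies for the words $(n^{-1})$ and $(n)$, and they vanish in $B$. This proves $s_n^*s_n=1$ as well as (ii), (iii) and (iv). Lastly, for $g\in G$ and $m\in P$,
$$s_gs_m=s_gs_ms_m^*s_m=s_{gm}s_m^*s_m=s_{gm},$$
which gives (i) and the final assertion. $\square$

## 5. A partial representation

Relation (4.2.iv) yields a cancellation rule. For $d\in C^*(\mathcal G)$ and any single $r\in P$,
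$$d\,A\,S_r=\{0\}\quad\Longrightarrow\quad d=\sum_{u\in U_r}(d\,u\,S_r)S_r^*u=0. \tag{5.1}$$

**5.2. Lemma.** *The formula $\sigma_{n^{-1}m}=S_n^*S_m$ defines a map $\sigma:G\to C^*(\mathcal G)$. Whenever $r$ and $gr$ lie in $P$,*
$$\sigma_g\,a\,S_r=V_g(a)\,S_{gr},\qquad a\in A.$$

*Proof.* Let $g=n^{-1}m$ and suppose that $r,gr\in P$. Since $mr=n(gr)$,
$$S_n^*S_m\,aS_r=S_n^*\alpha_m(a)S_{mr}=S_n^*\alpha_m(a)S_nS_{gr}=V_g(a)S_{gr}.$$
The right side does not depend on how $g$ was written, and a suitable $r$ exists by (2.2). By (5.1), $S_n^*S_m$ depends only on $g$. $\square$

**5.3. Proposition.** *The pair $(\pi,\sigma)$ is a covariant representation, and the induced \*-homomorphism $\hat\rho:\mathcal T\to C^*(\mathcal G)$ vanishes on all redundancies.*

*Proof.* Clearly $\sigma_1=1$ and $\sigma_g^*=\sigma_{g^{-1}}$. Given $g,h\in G$, use (2.2) to pick $r\in P$ such that $h^{-1}r$, $gr$ and $g^{-1}r$ lie in $P$. For all $a,b\in A$, Lemma (5.2) and the axioms for $V$ give
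$$\sigma_g\sigma_h\sigma_{h^{-1}}\,bS_r=V_gV_hV_{h^{-1}}(b)\,S_{gr}=V_{gh}V_{h^{-1}}(b)\,S_{gr}=\sigma_{gh}\sigma_{h^{-1}}\,bS_r,$$
$$\sigma_ga\sigma_{g^{-1}}\,bS_r=V_g\big(aV_{g^{-1}}(b)\big)S_r=V_g(a)\,V_gV_{g^{-1}}(b)\,S_r=V_g(a)\sigma_g\sigma_{g^{-1}}\,bS_r .$$
Cancelling $bS_r$ by (5.1) shows that $(\pi,\sigma)$ is a covariant representation.

Now let $k$ be a redundancy for the word $(g_1,\dots,g_l)$. Pick $r\in P$ such that $g_j\cdots g_lr\in P$ for every $j$, and put $p=g_1\cdots g_lr$. Applying (5.2) repeatedly with $a=1$ gives $\sigma_{g_1}\cdots\sigma_{g_l}S_r=S_p$. Hence
$$\hat\rho(k)\,A\,S_p=\hat\rho\big(kA\hat s_{g_1}\cdots\hat s_{g_l}\big)S_r=\{0\},$$
and $\hat\rho(k)=0$ by (5.1). $\square$

We thus obtain a \*-homomorphism
$$\rho=\pi\times\sigma:B\to C^*(\mathcal G),\qquad \rho(a)=a,\quad \rho(s_n)=S_n .$$
It is the map of [**5**: 6.6], since $\pi$ and $\sigma$ are given by the same formulas as there. Its existence shows that $A$ embeds in $B$.

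## 6. The isomorphism

For $n,m\in P$, let $B_{n,m}$ be the linear span of $As_ns_m^*A$. No closure is taken. Thus $B_{1,1}=A$ and $B_{n,m}^*=B_{m,n}$. By (4.4),
$$s_ns_m^*=\sum_{u\in U_p}s_n\,us_ps_p^*u\,s_m^*=\sum_{u\in U_p}\alpha_n(u)\,s_{np}s_{mp}^*\,\alpha_m(u),$$
$$s_ns_m^*\,a\,s_ms_k^*=\alpha_n(L_m(a))\,s_ns_k^* .$$
So these spaces obey the same rules as the sets $\Sigma(n,m)$:
$$B_{n,m}\subseteq B_{np,mp},\qquad B_{n,m}B_{m,k}\subseteq B_{n,k}. \tag{6.1}$$

**6.2. Lemma.** *The map $\rho$ restricts to a bijection from $B_{n,m}$ onto $D_{n,m}$. Its inverse is*
$$\psi_{n,m}(f)=\sum_{u\in U_n}\sum_{v\in U_m}u\,s_n\,\big(S_n^*\,ufv\,S_m\big)\,s_m^*\,v .$$

*Proof.* By (3.2), $\rho(B_{n,m})\subseteq D_{n,m}$. For $f\in D_{n,m}$, the term in parentheses lies in $D_{1,n}D_{n,m}D_{m,1}\subseteq A$. So $\psi_{n,m}(f)$ makes sense, and it belongs to $B_{n,m}$ by (4.2.ii). Relation (4.2.iv) for $S$ gives $\rho(\psi_{n,m}(f))=f$.

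Conversely, let $b\in B_{n,m}$. Then $s_n^*\,ubv\,s_m$ lies in $B_{1,n}B_{n,m}B_{m,1}\subseteq A$. Since $\rho$ is the identity on $A$, this element equals $S_n^*\,u\rho(b)v\,S_m$. Relation (4.2.iv) for $s$ now gives $\psi_{n,m}(\rho(b))=b$. $\square$

We have reached the main result.

**6.3. Theorem.** *Assume (2.1), and let $V$ be the interaction group on $C(X)$ given by*
$$V_{n^{-1}m}(a)(y)=\sum_{\theta_n(x)=y}\omega(n,x)\,a(\theta_m(x)),\qquad n,m\in P.$$
*Then, whether or not $G$ is amenable,*
$$\pi\times\sigma:C(X)\rtimes_VG\longrightarrow C^*(\mathcal G)$$
*is an isomorphism.*

*Proof.* Let $B^0=\sum_{n,m}B_{n,m}$. If $mp=kq$, then (6.1) gives
$$B_{n,m}B_{k,l}\subseteq B_{np,mp}B_{kq,lq}\subseteq B_{np,lq},$$
so $B^0$ is a \*-subalgebra of $B$. It contains $A$ and every $s_{n^{-1}m}=s_n^*s_m$, so it is dense.

For $g\in G$, let $B_g$ be the union of the $B_{n,m}$ with $nm^{-1}=g$. This union is directed, by (6.1) and Section 3. Hence $B_g$ is a linear subspace, and by (6.2) and (3.3) the map $\rho$ takes it bijectively onto $C_c(\mathcal G_g)$. Now $B^0=\sum_gB_g$, while the sum of the spaces $C_c(\mathcal G_g)$ is direct. It follows that $\rho$ restricts to a \*-isomorphism from $B^0$ onto $C_c(\mathcal G)$.

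The inverse of this restriction is a \*-homomorphism $C_c(\mathcal G)\to B$, so it extends to a \*-homomorphism $\psi:C^*(\mathcal G)\to B$. Both $\psi\rho$ and $\rho\psi$ are the identity on a dense subalgebra, and hence everywhere. $\square$
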